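\documentclass[11pt]{article}

\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{A Short Proof of Moderate Deviations\\ for Nonlinear Hawkes Processes}
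\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a nonlinear Hawkes process, the rate of new events is a function of a
weighted count of all earlier ones.  Wang and Zhu recently proved a functional
moderate deviation principle for this process at every scale
$\sqrt t\ll b_t\ll t$.  Their proof combines a Poisson corrector, a moderate
deviation theorem for martingales and a process-level large deviation
principle.  We give a short proof that needs none of the three.  We cut
$(0,t]$ into $n$ blocks and restart the process from an empty history in each
of them.  The blocks become independent, and only $O(n)$ points are lost, in
the sense of exponential moments.  For suitable $n$ with
$b_t^2/t\ll n\ll b_t$, the loss is negligible and the Laplace transform of a
block is determined by a second-order Taylor expansion.  The argument also
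removes the earlier assumptions that the rate function is sublinear and that
the kernel is continuous and nonincreasing.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Nonlinear Hawkes process; moderate deviations; Poisson embedding; coupling;
independent blocks.

\medskip
\noindent\textbf{MSC 2020.}
Primary 60F10; secondary 60G55.

\section{Introduction and main results}\label{sec:intro}

\subsection{Hawkes processes}

Fix a \emph{kernel function} $h:\R_+\to\R_+$ and a \emph{rate function}
$\phi:\R_+\to(0,\infty)$.  A simple point process $N$ on $\R$ is a Hawkes
process if its predictable intensity, that is, the conditional rate of a new
point given the past, equals
\begin{equation}\label{eq:intensity}
  \lambda_t=\phi\left(\int_{(-\infty,t)}h(t-r)\,N(\mathrm dr)\right).
\end{equation}
We abbreviate $N(0,t]$ to $N_t$.  The choice $\phi(z)=\nu+z$ is the linear
model of Hawkes \cite{Hawkes}.  That process is a superposition of independent
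branching clusters \cite{HO}, and much of its asymptotic theory rests on this
fact.  For general $\phi$, existence and stability are due to Br\'emaud and
Massouli\'e \cite{BM}.  There are then no independent clusters to work with,
and the process is usually not Markov in any finite-dimensional state.  The
thesis \cite{ZhuThesis} surveys both models.

\subsection{Large and moderate deviation principles}

Random elements $Y_t$ of a metric space satisfy a \emph{large deviation
principle} (LDP) with speed $v_t\to\infty$ and lower semicontinuous rate
function $I$ if
\begin{equation}\label{eq:ldp}
  \limsup_{t\to\infty}\frac1{v_t}\log\Pp(Y_t\in F)\le-\inf_F I,
  \qquad
  \liminf_{t\to\infty}\frac1{v_t}\log\Pp(Y_t\in G)\ge-\inf_G I
\end{equation}
for all closed $F$ and open $G$.  One calls $I$ good when its level sets are
compact.  A \emph{moderate deviation principle} (MDP) for $N$ is an LDP for
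the centered counts divided by $b_t$, with speed $b_t^2/t$, where
\begin{equation}\label{eq:scale}
  b_t/\sqrt t\to\infty,\qquad b_t/t\to0 .
\end{equation}
Our reference for the general theory is \cite{DZ}.

Table~\ref{tab:summary} lists the basic large-time results.  In the linear
case the MDP was proved in \cite{ZhuMDP}, and its functional form in
\cite{GW}.  For the nonlinear model, Zhu proved a functional central limit
theorem \cite{ZhuCLT} and a process-level LDP \cite{ZhuLevel3}.

\begin{table}[ht]
  \caption{Large-time results for Hawkes processes.}
  \label{tab:summary}
  \centering\small
  \begin{tabular}{@{}lcc@{}}
    \toprule
     & \textbf{Linear rate} & \textbf{Nonlinear rate}\\
    \midrule
    Central limit theorem & \cite{HO,BDHM} & \cite{ZhuCLT}\\
    Large deviations & \cite{BT} & \cite{ZhuLevel3}\\
    Moderate deviations & \cite{ZhuMDP,GW} & \cite{WZ}, Theorem~\ref{thm:main}\\
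    \bottomrule
  \end{tabular}
\end{table}

The nonlinear MDP is a recent theorem of Wang and Zhu
\cite[Theorem~1.4]{WZ}, and theirs is the only earlier proof that we know.
They solve a Poisson equation on the space of histories, use the solution to
replace $N_t-\mu t$ by a martingale with bounded jumps (here $\mu$ is the mean
intensity), and apply Dembo's martingale MDP \cite{Dembo}.  This requires
exponential concentration of the bracket, which is the time integral of an
unbounded function of the whole past.  They obtain it from the process-level
LDP by a sequence of truncations, and for that step they assume
$\phi(z)/z\to0$.

We compare $N$ with a random walk instead.  There are three steps.
\begin{enumerate}[label=(\arabic*)]
\item If the memory of the process is erased at $n$ deterministic times, the
resulting blocks are independent, and the number $D$ of lost points satisfies
$\E e^{cD}\le e^{Cn}$ (Lemma~\ref{lem:restart}).
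\item A block of length $2T$ is therefore the sum of two independent blocks of
length $T$ and an error of order one.  By induction, its fluctuations have
exponential moments on the scale $\sqrt T$ (Lemma~\ref{lem:doubling}).
\item Cut $(0,t]$ into $n$ blocks of length $T=t/n$.  If $n\ll b_t$, then $D$
is negligible.  If $n\gg b_t^2/t$, then the relevant Laplace parameter
$b_t/t$ is much smaller than $1/\sqrt T$, so only the variance of a block
matters.  These two requirements are compatible exactly when $b_t\ll t$.
\end{enumerate}

Several of the ingredients have precedents.  The coupling is the Poisson
embedding of \cite{BM}, and comparison with the empty history is central to
\cite{ZhuCLT}.  The case $n=1$ of step~(1) is \cite[Lemma~2.3]{WZ}, where it is
proved by branching domination.  Exponential moments of Hawkes processes are
also obtained from clusters in \cite{Leblanc} and \cite[Lemma~2.2]{WZ}; we use
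exponential martingales, a device that appears in \cite{ZhuThesis}.  Step~(2)
is a version of the doubling argument of Tsirelson \cite{Tsirelson}, who
obtains scalar moderate deviations for his ``splittable'' processes when
$b_t\ll t/\log t$.  His hypothesis concerns one cut at a time; the joint bound
for $n$ cuts in step~(1) is what gives the whole range here.  Asselah and
Schapira \cite{AS} prove an MDP for the range of a random walk by cutting it
into a number of pieces tuned to the deviation, as in step~(3).  Dyadic
decompositions of the range go back to Le~Gall \cite{LeGall}.  Finally, we
identify the variance using the positive association of self-exciting
processes, which was observed by Kwieci\'nski and Szekli \cite{KS}.

\subsection{Model and assumptions}

\begin{assumption}[Kernel function]\label{ass:kernel}
The function $h:\R_+\to\R_+$ is Borel, and both
$\norm h_1=\int_0^\infty h(r)\dd r$ and $m_1(h)=\int_0^\infty r\,h(r)\dd r$
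are finite.
\end{assumption}

\begin{assumption}[Rate function]\label{ass:rate}
The function $\phi:\R_+\to(0,\infty)$ is nondecreasing and $L$-Lipschitz, and
$\rho:=L\norm h_1<1$.
\end{assumption}

Both assumptions are in force throughout.  By \cite[Theorem~1]{BM}, the
condition $\rho<1$ ensures that exactly one stationary law with finite mean
intensity has the dynamics \eqref{eq:intensity}.  From now on $N$ has this
law, and $\mu:=\E N_1\ge\phi(0)>0$.

The space $D[0,1]$ of c\`adl\`ag functions carries the supremum norm
$\norm\cdot_\infty$.  It is not separable, so the events in \eqref{eq:ldp} need
not be measurable.  We prove the upper bound for outer probability and the
lower bound for inner probability.

\subsection{Main results}

\begin{theorem}[Functional moderate deviations]\label{thm:main}
Under Assumptions~\ref{ass:kernel} and~\ref{ass:rate}, the limit
$\sigma^2:=\lim_{t\to\infty}\Var(N_t)/t$ exists and lies in $(0,\infty)$.  For
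every $b_t$ satisfying \eqref{eq:scale}, the paths
\[
  Y_t(u):=\frac{N_{tu}-\mu tu}{b_t},\qquad 0\le u\le1,
\]
satisfy the LDP in $(D[0,1],\norm\cdot_\infty)$ with speed $b_t^2/t$ and good
rate function
\[
  \cI(f):=
  \begin{cases}
    \displaystyle\frac1{2\sigma^2}\int_0^1\dot f(u)^2\dd u
      &\text{if $f$ is absolutely continuous and $f(0)=0$},\\[1.5ex]
    +\infty&\text{otherwise}.
  \end{cases}
\]
\end{theorem}

The assertion about $\sigma^2$ holds in the following more precise form.

\begin{proposition}[Long-run variance]\label{prop:variance}
As $t\to\infty$, the ratio $\Var(N_t)/t$ converges to
$\sigma^2=\sup_{t>0}\Var(N_t)/t$, and $\mu\le\sigma^2<\infty$.
\end{proposition}

\begin{corollary}[Empty history]\label{cor:empty}
The LDP of Theorem~\ref{thm:main} remains true, with the same $\mu$ and
$\sigma^2$, for the Hawkes process started at time $0$ with no earlier points.
\end{corollary}

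\begin{remark}[Comparison with \cite{WZ}]
Theorem~\ref{thm:main} and Corollary~\ref{cor:empty} contain Theorem~1.4 and
Corollary~1.6 of \cite{WZ}.  There it is assumed in addition that $h$ is
continuous and nonincreasing and that $\phi(z)/z\to0$.  Our statement also
covers rates of linear growth, including $\phi(z)=\nu+z$.  No result of
\cite{WZ} is used below.  That paper has a separate theorem expressing
$\sigma^2$ through its corrector.  We neither need nor reprove this formula,
although Proposition~\ref{prop:variance} recovers its consequence
$\sigma^2\ge\mu$.
\end{remark}

Section~\ref{sec:restart} carries out steps~(1) and~(2) and proves
Proposition~\ref{prop:variance}.  Section~\ref{sec:mdp} carries out step~(3)
and proves the MDP.  Section~\ref{sec:conclusion} comments on the hypotheses.

\section{Restart coupling and block estimates}\label{sec:restart}

\subsection{Poisson embedding and restarted processes}

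Let $\Pi$ be a Poisson random measure on $\R\times\R_+$ with Lebesgue
intensity.  All intensities refer to the filtration generated by $\Pi$ in the
first coordinate.  If $\ell\ge0$ is predictable and locally integrable, then
$\Pi(\mathrm dt\times[0,\ell_t))$ is a simple point process with intensity
$\ell$ \cite[Section~3]{BM}.

For a measure $\xi$ on $\R$, let $\lambda_t[\xi]$ be the right side of
\eqref{eq:intensity} with $\xi$ in place of $N$, where
$\phi(\infty):=\sup\phi$.  Given $s\in\R$, define
\[
  \xi_0:=0,\qquad
  \xi_{k+1}(\mathrm dt):=\1_{\{t>s\}}\,
     \Pi\bigl(\mathrm dt\times[0,\lambda_t[\xi_k])\bigr).
\]
Since $h\ge0$ and $\phi$ is nondecreasing, induction shows that $\xi_k$
increases with $k$, increases as $s$ decreases, and increases when points are
added to $\Pi$.  Since $\phi(z)\le\phi(0)+Lz$, induction also gives
$\E\lambda_t[\xi_k]\le\phi(0)/(1-\rho)$.  Hence the increasing limits
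\[
  N^s:=\lim_{k\to\infty}\xi_k,\qquad N:=\lim_{s\downarrow-\infty}N^s
\]
have bounded mean intensity.  Write $\lambda^s_t:=\lambda_t[N^s]$ and
$\lambda_t:=\lambda_t[N]$.  The function $\phi$ is continuous and the intervals
are open on the right, so monotone convergence gives
\[
  N^s(\mathrm dt)=\1_{\{t>s\}}\Pi\bigl(\mathrm dt\times[0,\lambda^s_t)\bigr),
  \qquad
  N(\mathrm dt)=\Pi\bigl(\mathrm dt\times[0,\lambda_t)\bigr).
\]
Thus $N^s$ is the Hawkes process started at time $s$ with an empty history.
The construction commutes with time shifts, so $N$ is the stationary Hawkes
process.  We record three properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $s'\le s$, then $N^s\le N^{s'}\le N$.  On $(s,\infty)$, the
point process $N-N^s$ has intensity $\lambda-\lambda^s$.
\item\label{P2} The count $N^s(s,s+T]$ depends only on the restriction of
$\Pi$ to $(s,s+T]\times\R_+$, and its law does not depend on $s$.  Such counts
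are therefore independent for disjoint intervals.
\item\label{P3} For each interval $J$, the count $N(J)$ is a nondecreasing
function of $\Pi$.
\end{enumerate}

\subsection{The cost of restarting}

Fix $\beta>1$ with $\kappa:=1-\beta\rho>0$, and then $\alpha>0$ such that
$e^x-1\le\beta x$ on $[0,\alpha]$.  Let $\xi$ be a simple point process with
intensity $\ell$, and let $u:\R\to[0,\alpha]$ be Borel.  The process
$\exp\{\int_{(s,\tau]}u\dd\xi-\int_s^\tau(e^u-1)\ell\dd t\}$, $\tau\ge s$, is a
positive local martingale started at $1$ \cite[Chapter~VI]{Bremaud}.  Hence,
for finite $s<\tau$,
\begin{equation}\label{eq:super}
  \E\exp\left\{\int_{(s,\tau]}u\dd\xi
     -\beta\int_s^\tau u(t)\ell_t\dd t\right\}\le1 .
\end{equation}
We apply this twice, first to the process and then to the points lost by
restarting it.

\begin{lemma}[Exponential moments]\label{lem:moments}
For every integrable Borel function $w:\R\to[0,\kappa\alpha]$,
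\[
  \E\exp\left\{\int w\dd N\right\}
  \le\exp\left\{\frac{\beta\phi(0)}{\kappa}\norm w_1\right\}.
\]
\end{lemma}

\begin{proof}
The operator $Ku(r):=\beta L\int_r^\infty h(t-r)u(t)\dd t$ has norm at most
$\beta\rho$ for both the supremum norm and the $L^1$ norm.  So
$u:=\sum_{j\ge0}K^jw$ satisfies $u-Ku=w$, $0\le u\le\alpha$ and
$\norm u_1\le\norm w_1/\kappa$.  From $\phi(z)\le\phi(0)+Lz$ and Tonelli's
theorem,
\[
  \beta\int_s^\tau u(t)\lambda^s_t\dd t
  \le\beta\phi(0)\norm u_1+\int_{(s,\tau]}Ku\dd N^s .
\]
Now \eqref{eq:super} with $\xi=N^s$ gives
$\E\exp\{\int_{(s,\tau]}w\dd N^s\}\le\exp\{\beta\phi(0)\norm u_1\}$.  Let
$\tau\uparrow\infty$ and $s\downarrow-\infty$, and use monotone convergence.
\end{proof}

The next lemma is the main estimate.  Its constants do not depend on where the
restarts are placed.

\begin{lemma}[Cost of $n$ restarts]\label{lem:restart}
There are constants $c>0$ and $C<\infty$ such that, for all $n\ge1$ and all
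$s_1<\dots<s_n<s_{n+1}\le\infty$,
\[
  D:=\sum_{k=1}^n(N-N^{s_k})(s_k,s_{k+1}]
  \qquad\text{satisfies}\qquad \E e^{cD}\le e^{Cn}.
\]
In particular, $R_s:=(N-N^s)(s,\infty)$ satisfies $\E e^{cR_s}\le e^C$ for
every $s$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume $s_{n+1}<\infty$.  Let $\Delta$ be the
point process on $(s_1,s_{n+1}]$ that equals $N-N^{s_k}$ on $(s_k,s_{k+1}]$.
Its total mass is $D$.  By \ref{P1} and the Lipschitz property, its intensity
at $t\in(s_k,s_{k+1}]$ is
\[
  \ell_t=\lambda_t-\lambda_t^{s_k}
  \le L\int_{(-\infty,s_k]}h(t-r)\,N(\mathrm dr)
     +L\int_{(s_k,t)}h(t-r)\,\Delta(\mathrm dr).
\]
Integrating in $t$ yields
\begin{equation}\label{eq:compensator}
  \int_{s_1}^{s_{n+1}}\ell_t\dd t\le\int w\dd N+\rho D,
  \qquad
  w(r):=L\sum_{k=1}^n\1_{\{r\le s_k\}}\int_{s_k}^{s_{k+1}}h(t-r)\dd t .
\end{equation}
The intervals $(s_k,s_{k+1}]$ are disjoint, so $w\le\rho<1$.  Moreover
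$\int_{-\infty}^{s}\int_s^\infty h(t-r)\dd t\dd r=m_1(h)$ for every $s$, so
$\norm w_1\le nLm_1(h)$.

Apply \eqref{eq:super} to $\Delta$ with the constant function
$u=\kappa\alpha/\beta$.  By \eqref{eq:compensator} and $1-\beta\rho=\kappa$,
\[
  \E\exp\left\{2cD-\kappa\alpha\int w\dd N\right\}\le1,
  \qquad c:=\frac{\kappa^2\alpha}{2\beta}.
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:moments} now give
\[
  \bigl(\E e^{cD}\bigr)^2
  \le\E\exp\left\{\kappa\alpha\int w\dd N\right\}
  \le\exp\bigl\{\alpha\beta\phi(0)Lm_1(h)\,n\bigr\}.\qedhere
\]
\end{proof}

\subsection{Fluctuations of a single block}

Denote the centered count of a restarted block of length $T$ by
\[
  X_T:=N^0(0,T]-\E N^0(0,T].
\]

\begin{lemma}[Doubling]\label{lem:doubling}
There is $A\in(0,\infty)$ such that
$\E\exp\{\abs{X_T}/(A\sqrt T)\}\le2e$ for all $T\ge1$.
\end{lemma}

\begin{proof}
Say that a random variable $X$ has \emph{size} $a>0$ if
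$\E e^{\theta X}\le e^{a^2\theta^2}$ whenever $\abs\theta\le1/a$.  It then also
has every larger size.  If $X$ and $X'$ have sizes $a$ and $a'$, then $X+X'$
has size $a+a'$, by H\"older's inequality with exponents $(a+a')/a$ and
$(a+a')/a'$.  If they are independent and both have size $a$, then $X+X'$ has
size $\sqrt2\,a$.

We have
\begin{equation}\label{eq:doubling}
  N^0(0,2T]=N^0(0,T]+N^T(T,2T]+U_T,
  \qquad U_T:=(N^0-N^T)(T,2T].
\end{equation}
By \ref{P2} the first two terms on the right are independent and identically
distributed, and by \ref{P1} we have $0\le U_T\le R_T$.

By Lemmas~\ref{lem:moments} and~\ref{lem:restart}, the nonnegative variables
$U_T$, $T\ge1$, and $N^0(0,T]$, $1\le T\le2$, have a uniformly bounded
exponential moment of order $c$ (note that $c\le\kappa\alpha$).  If $X$ is any
one of them minus its mean, the inequality $e^x\le1+x+x^2e^{\abs x}$ gives
$\E e^{\theta X}\le1+M\theta^2$ for $\abs\theta\le c/2$, with a common $M$.  So
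all these centered variables have a common size $a$.

We claim that $X_T$ has size $a(4\sqrt T-3)$ for all $T\ge1$.  This holds for
$1\le T\le2$.  If it holds for $T$, then centering \eqref{eq:doubling} shows
that $X_{2T}$ has size
\[
  \sqrt2\,a\bigl(4\sqrt T-3\bigr)+a\le a\bigl(4\sqrt{2T}-3\bigr).
\]
The claim follows by induction.  Take $A:=4a$ and $\theta=\pm1/(A\sqrt T)$.
\end{proof}

To identify the variance we use the Harris--FKG inequality
\cite[Theorem~20.4]{LP}: two square-integrable nondecreasing functions of a
Poisson random measure have nonnegative covariance.

\begin{proof}[Proof of Proposition~\ref{prop:variance}]
Let $V(t):=\Var(N_t)$, which is finite by Lemma~\ref{lem:moments}.  By \ref{P3}
and the Harris--FKG inequality (applied to truncations), the counts of $N$ in
two bounded intervals have nonnegative covariance.  Stationarity then gives
$V(S+T)\ge V(S)+V(T)$.  Hence $V(t)\ge\lfloor t/S\rfloor V(S)$ for all $S,t>0$,
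and so $V(t)/t\to\sigma^2:=\sup_{S>0}V(S)/S$.

Since $0\le N_T-N^0(0,T]\le R_0$,
\begin{equation}\label{eq:sd}
  \bigl|\sqrt{V(T)}-\sqrt{\Var X_T}\,\bigr|\le(\E R_0^2)^{1/2}<\infty .
\end{equation}
Lemma~\ref{lem:doubling} gives $\Var X_T=O(T)$, so $\sigma^2<\infty$.  Finally,
$N_S$ is a nonnegative integer, so $N_S^2\ge N_S$ and $V(S)/S\ge\mu-\mu^2S$.
Letting $S\downarrow0$ gives $\sigma^2\ge\mu$.
\end{proof}

\begin{lemma}[Laplace transform of a block]\label{lem:laplace}
If $T\to\infty$ and $\theta\sqrt T\to0$, then
\[
  \log\E e^{\theta X_T}=\bigl(\tfrac12\sigma^2+o(1)\bigr)\theta^2T .
\]
\end{lemma}

\begin{proof}
Put $\eta:=\theta\sqrt T$ and $Z:=X_T/\sqrt T$.  By Lemma~\ref{lem:doubling},
$\E[\abs Z^3e^{\abs{\eta Z}}]$ is bounded uniformly in $T\ge1$ and
$\abs\eta\le1/(2A)$.  Taylor's formula therefore gives
$\E e^{\eta Z}=1+\frac12\eta^2\Var Z+O(\abs\eta^3)$.  By \eqref{eq:sd} and
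Proposition~\ref{prop:variance}, $\Var Z\to\sigma^2$.  Take logarithms.
\end{proof}

\section{Random-walk approximation and proof of the MDP}\label{sec:mdp}

In this section we write
\[
  b:=b_t,\qquad v:=b^2/t,\qquad\theta:=b/t=v/b,
\]
and $x\ll y$ means $x/y\to0$ as $t\to\infty$.  A family of random variables
$Z_t\ge0$ is \emph{negligible} if $v^{-1}\log\Pp(Z_t>\eps)\to-\infty$ for every
$\eps>0$.

\subsection{Choice of the blocks}

Fix an integer $m\ge1$.  By \eqref{eq:scale}, both $v$ and $t/b$ tend to
infinity and are $o(b)$.  So we can choose $n=n_t$, a multiple of $m$, with
\begin{equation}\label{eq:n}
  \max\{v,\,t/b\}\ll n\ll b ;
\end{equation}
for instance, $n=m\lceil(b\max\{v,t/b\})^{1/2}\rceil$.  The block length
$T:=t/n$ then satisfies
\begin{equation}\label{eq:T}
  T\to\infty,\qquad T\ll b,\qquad\theta^2T=v/n\to0 .
\end{equation}
Restart the process at the times $s_i:=(i-1)T$, and put
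\[
  W_k:=\sum_{i=1}^k\Bigl(N^{s_i}(s_i,s_{i+1}]-\E N^0(0,T]\Bigr),
  \qquad0\le k\le n .
\]
By \ref{P2}, this is a random walk whose steps have the law of $X_T$.
Lemma~\ref{lem:laplace} and \eqref{eq:T} give, for each $x\in\R$,
\begin{equation}\label{eq:cgf}
  \frac1v\log\E e^{x\theta W_{n/m}}
  =\frac n{mv}\log\E e^{x\theta X_T}
  \longrightarrow\frac{\sigma^2x^2}{2m}.
\end{equation}

\begin{lemma}[Random-walk approximation]\label{lem:walk}
The error $E_t:=b^{-1}\max_{0\le k\le n}\abs{N_{kT}-\mu kT-W_k}$ is negligible.
\end{lemma}

\begin{proof}
Let $D$ be the sum in Lemma~\ref{lem:restart} for these restart times, and let
$D_k$ be the sum of its first $k$ terms.  Then
$N_{kT}-\mu kT-W_k=D_k-\E D_k$ and $0\le D_k\le D$, so $bE_t\le D+\E D$.  By
Jensen's inequality $\E D\le Cn/c\ll b$, and by Markov's inequality
$\Pp(D>\eps b)\le e^{Cn-c\eps b}$.  Since $n\ll b$ and $v\ll b$, we have
$(Cn-c\eps b)/v\to-\infty$.
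\end{proof}

\subsection{Polygonal approximation}

What remains is the classical passage from a random walk to paths, as in
\cite[Sections~5.1--5.2]{DZ}.  For $f\in D[0,1]$, let $f^{(m)}$ be the linear
interpolation of $f$ at the points $j/m$, $0\le j\le m$.  Let $\cI_m(f)$ equal
$\cI(f)$ if $f=f^{(m)}$, and $+\infty$ otherwise.

\begin{proposition}[Polygonal paths]\label{prop:polygon}
For each $m\ge1$, the paths $Y_t^{(m)}$ satisfy the LDP with speed $v$ and rate
function $\cI_m$.  Moreover, for every $\eps>0$,
\begin{equation}\label{eq:oscillation}
  \limsup_{t\to\infty}\frac1v
  \log\Pp\bigl(\norm{Y_t-Y_t^{(m)}}_\infty>\eps\bigr)
  \le-\frac{m\eps^2}{32\sigma^2}.
\end{equation}
\end{proposition}

\begin{proof}
The vector $Z_t:=b^{-1}(W_{jn/m}-W_{(j-1)n/m})_{1\le j\le m}$ has independent
and identically distributed coordinates.  By \eqref{eq:cgf},
$v^{-1}\log\E e^{v\langle x,Z_t\rangle}\to\sigma^2\abs x^2/(2m)$ for all
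$x\in\R^m$.  This limit is finite and differentiable, so the G\"artner--Ellis
theorem \cite[Theorem~2.3.6]{DZ} gives an LDP for $Z_t$ whose good rate
function is the Legendre transform $y\mapsto m\abs y^2/(2\sigma^2)$.

Each increment $Y_t(j/m)-Y_t((j-1)/m)$ is within $2E_t$ of the $j$th coordinate
of $Z_t$.  A negligible perturbation preserves an LDP with good rate function
\cite[Theorem~4.2.13]{DZ}, so the vector of these increments satisfies the same
LDP.  The polygon that starts at $0$ and has increments $y$ depends
continuously on $y$, and $\cI$ takes the value $m\abs y^2/(2\sigma^2)$ on it.
This proves the first assertion.

On each interval $[(j-1)/m,j/m]$, the difference $\abs{Y_t-Y_t^{(m)}}$ is at
most twice the supremum of $\abs{Y_t(\cdot)-Y_t((j-1)/m)}$ over that interval.
By stationarity,
\[
  \Pp\bigl(\norm{Y_t-Y_t^{(m)}}_\infty>\eps\bigr)
  \le m\,\Pp\Bigl(\sup_{0\le r\le t/m}\abs{N_r-\mu r}>\eps b/2\Bigr).
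\]
Since $N_r$ is nondecreasing in $r$, comparison with the two neighboring
multiples of $T$ gives
\[
  \sup_{0\le r\le t/m}\abs{N_r-\mu r}
  \le\max_{k\le n/m}\abs{W_k}+bE_t+\mu T .
\]
Here $E_t$ is negligible and $T\ll b$, so it suffices to bound the probability
that the maximum exceeds $\eps b/4$.  For $x>0$, Doob's inequality for the
submartingales $e^{\pm x\theta W_k}$ and \eqref{eq:cgf} give
\[
  \Pp\Bigl(\max_{k\le n/m}\abs{W_k}>\eps b/4\Bigr)
  \le2\exp\left\{-v\left(\frac{x\eps}4-\frac{\sigma^2x^2}{2m}+o(1)\right)\right\}.
\]
The choice $x=m\eps/(4\sigma^2)$ proves \eqref{eq:oscillation}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion about $\sigma^2$ follows from Proposition~\ref{prop:variance} and
$\mu>0$.  The function $\cI$ is a multiple of Schilder's rate function, which
is good \cite[Section~5.2]{DZ}.

Let $F$ be closed, and let $F^\eps$ be its closed $\eps$-neighborhood.  If
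$Y_t\in F$, then either $Y_t^{(m)}\in F^\eps$ or
$\norm{Y_t-Y_t^{(m)}}_\infty>\eps$.  Since $\cI_m\ge\cI$,
Proposition~\ref{prop:polygon} yields
\[
  \limsup_{t\to\infty}\frac1v\log\Pp(Y_t\in F)
  \le-\min\left\{\inf_{F^\eps}\cI,\ \frac{m\eps^2}{32\sigma^2}\right\}.
\]
Let $m\to\infty$ and then $\eps\downarrow0$.  Because $\cI$ is good,
$\inf_{F^\eps}\cI\to\inf_F\cI$ \cite[Lemma~4.1.6]{DZ}.  This is the upper
bound.

Let $G$ be open, and let $f\in G$ with $\cI(f)<\infty$.  Choose $\eps>0$ so
that $G$ contains the open ball of radius $2\eps$ around $f$.  Then choose $m$
so large that $\norm{f^{(m)}-f}_\infty<\eps$ and
$m\eps^2/(32\sigma^2)>\cI(f)$.  We have
\[
  \Pp(Y_t\in G)\ge\Pp\bigl(\norm{Y_t^{(m)}-f}_\infty<\eps\bigr)
     -\Pp\bigl(\norm{Y_t-Y_t^{(m)}}_\infty>\eps\bigr).
\]
Jensen's inequality gives $\cI_m(f^{(m)})\le\cI(f)$.  By
Proposition~\ref{prop:polygon}, the first term is therefore at least
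$e^{-v(\cI(f)+o(1))}$, and the second is of smaller exponential order.  Hence
$\liminf_{t\to\infty}v^{-1}\log\Pp(Y_t\in G)\ge-\cI(f)$, which is the lower
bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:empty}]
Let $Y^0_t$ be defined like $Y_t$, with $N^0$ in place of $N$.  Then
$\norm{Y^0_t-Y_t}_\infty\le R_0/b$.  This is negligible, because
$\Pp(R_0>\eps b)\le e^{C-c\eps b}$ and $v\ll b$.  So \eqref{eq:oscillation}
holds for $\norm{Y^0_t-Y_t^{(m)}}_\infty$, with $128$ in place of $32$, and the
preceding proof applies to $Y^0_t$ with the same polygons $Y_t^{(m)}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The functional MDP for a self-exciting nonlinear Hawkes process rests on one
estimate: $n$ restarts lose $O(n)$ points, in the sense of exponential moments.
With one restart per doubling, this controls the fluctuations of a block.  With
$n$ restarts, for $n$ between the speed and the size of the deviation, it
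reduces the process to a random walk.  The first moment of $h$ enters only
through the bound on $\norm w_1$ in Lemma~\ref{lem:restart}.  The assumptions
that $h$ is nonnegative and $\phi$ is nondecreasing order the restarted
processes and make the variance superadditive.  Kernels with infinite first
moment and models with inhibition are not treated here.

\end{document}
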